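# Convergence of Iterated Filtering with Finitely Many Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated filtering (IF2) is a standard method for maximizing the likelihood of a state-space model that can only be simulated. It runs a particle filter repeatedly through the data, while the parameter carried by each particle performs a random walk with decreasing step size. Existing guarantees either keep the step size fixed or concern the exact filter. We analyze the particle algorithm with decreasing step sizes. Under boundedness and smoothness conditions and slow cooling, it converges almost surely to the global maximum from any initial distribution, provided the number $J_m$ of particles in pass $m$ satisfies $J_m/\log m\to\infty$. With $J$ particles and a suitable constant step size, the long-run log-likelihood error is $O(\log J/J)$. We also show that no cooling schedule gives convergence when the number of particles is fixed, and that $J_m\to\infty$ alone is not enough.

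## 1. Introduction

A state-space model consists of a hidden Markov chain and noisy measurements of its states. In epidemiology and ecology, the chain is often specified by a simulator depending on an unknown parameter, and neither the likelihood nor the transition density can be evaluated. An old remedy is to attach a copy of the parameter to each particle of a particle filter and let it perform a small random walk — see [7], [14] and the survey [12]. Iterated filtering turns this device into a maximum likelihood method by passing through the same data many times while the step size $\sigma$ is reduced, or cooled [10]. The version in general use is IF2 [11], [13], in which the particles leaving one pass enter the next.

The existing theory does not cover the way IF2 is run. In [11], $\sigma$ is held fixed. The exact (infinite-particle) iterates are shown to have a limit, which concentrates at the maximum as $\sigma\to0$. The Monte Carlo error with $J$ particles is bounded by $C(\sigma)/\sqrt J$, without an estimate of $C(\sigma)$. In [2], the step size is allowed to decrease, and consistency is proved for the exact filtering distributions. The results of [9] concern an earlier algorithm, which restarts the particles in every pass and uses them to estimate a gradient. To the best of our knowledge, it has remained open whether the particle algorithm IF2 converges under cooling, and how many particles it needs. The difficulty is that time-uniform bounds for particle filters (see, e.g., [4], [5], [18]) exploit the stability of the exact recursion, and this stability degenerates as $\sigma\to0$.

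In this paper, we prove that IF2 converges almost surely to the global maximum under slow cooling, with a number of particles growing barely faster than the logarithm of the number of passes. We also obtain finite-time bounds of polynomial cost. In the opposite direction, we prove that IF2 never converges to an interior maximizer with a fixed number of particles. We then give a model in which a larger fixed number of particles makes visits to the maximizer exponentially rarer.

Our starting point is the method by which Tadić and Doucet [18] bound the bias of particle approximations to the optimal filter and its derivative. They write the error as a telescoping sum along the exact recursion, and observe that each term is a ratio of empirical means with bias of order $1/J$. We apply an exponential form of this decomposition within a single pass. Instead of summing the errors by forgetting, we absorb them into the progress made by selection and perturbation. This is possible once $J\sigma$ exceeds a constant, and it avoids any long-run comparison with the exact recursion.

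The paper is organized as follows. Section 2 defines the algorithm and states the main results. Sections 3 – 6 contain auxiliary results, and Section 7 completes the proofs.

## 2. Main Results

### 2.1. State-Space Models and Likelihood

Let $\Theta\subset\mathbb R^d$ be compact and convex with non-empty interior, and let $\Pi$ be the Euclidean projection onto $\Theta$. We write $|\cdot|$ for the Euclidean norm and $B(\theta,r)$ for a closed ball. The hidden chain takes values in a Polish space and has initial law $p_{0,\theta}$ and transition kernels $p_{n,\theta}$. The observations $y_1,\dots,y_T$ are fixed, and $g_{n,\theta}(x)$ is the density of $y_n$ given $X_n=x$. All these objects are jointly measurable. The extended likelihood, in which the parameter may vary with time, is
$$
\mathsf L(\theta_0,\dots,\theta_T)=\int p_{0,\theta_0}(dx_0)\prod_{n=1}^T p_{n,\theta_n}(x_{n-1},dx_n)\,g_{n,\theta_n}(x_n).
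$$
The likelihood, the log-likelihood and the log-likelihood gap are
$$
L(\theta)=\mathsf L(\theta,\dots,\theta),\qquad \ell=\log L,\qquad \rho(\theta)=\max_\Theta\ell-\ell(\theta).
$$

### 2.2. Iterated Filtering

Let $\xi$ be a random vector in $\mathbb R^d$. A *pass* with step size $\sigma\in(0,1]$ and $J$ particles maps a probability measure $\mu$ on $\Theta$ to a random measure $\mu'$. Each occurrence of $\xi$ below is a new independent copy.

1. Independently for $1\le j\le J$, draw $\vartheta^j\sim\mu$, set $\theta_0^j=\Pi(\vartheta^j+\sigma\xi)$ and draw $X_0^j\sim p_{0,\theta_0^j}$.
2. For $n=1,\dots,T$, and independently for each $j$, set $\theta_n^j=\Pi(\theta_{n-1}^j+\sigma\xi)$, draw $X_n^j\sim p_{n,\theta_n^j}(X_{n-1}^j,\cdot)$ and set $w_n^j=g_{n,\theta_n^j}(X_n^j)$. If $n<T$, replace the population by $J$ independent draws from it, with probabilities proportional to $w_n^j$.
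3. Return $\mu'=\sum_j w_T^j\delta_{\theta_T^j}\big/\sum_j w_T^j$.

Given $\mu_0$, the measure $\mu_m$ is obtained from $\mu_{m-1}$ by a pass with parameters $\sigma_m$, $J_m$. This is IF2, with the last resampling of each pass carried out at the start of the next. The sequences $\{\sigma_m\}$ and $\{J_m\}$ are deterministic, $\{\sigma_m\}$ is non-increasing and $\{J_m\}$ is non-decreasing. We write $\mathcal F_m$ for the history of the first $m$ passes, $\mu(\varphi)=\int\varphi\,d\mu$, and $b_m=\int\theta\,\mu_m(d\theta)$ for the point estimate.

### 2.3. Convergence of Iterated Filtering

We use the following assumptions.

**Assumption 2.1.** There exists $\varepsilon\in(0,1)$ such that $\varepsilon\le g_{n,\theta}(x)\le1$ for all $n,\theta,x$.

**Assumption 2.2.** $\mathsf L$ has a Lipschitz continuous gradient on $\Theta^{T+1}$.

**Assumption 2.3.** $E\xi=0$ and $E|\xi|^2<\infty$. Moreover, $\xi$ has a density which is bounded away from zero on $B(0,2r_0)$ for some $r_0>0$.

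**Assumption 2.4.** There exist $\eta_*,c_*,r>0$ such that $\rho(\theta)\le\eta_*$ implies $B(\theta,r)\subset\Theta$ and $|\nabla\ell(\theta)|^2\ge c_*\rho(\theta)$.

**Assumption 2.5.** $E|\xi|^4<\infty$. Uniformly in $n$ and $x$, the map $\theta\mapsto g_{n,\theta}(x)$ is Lipschitz, and $\theta\mapsto p_{0,\theta}$, $\theta\mapsto p_{n,\theta}(x,\cdot)$ are Lipschitz in total variation.

The upper bound in Assumption 2.1 is a normalization, and a two-sided bound of this kind is also imposed in [11]. Assumption 2.3 covers Gaussian, uniform and Student perturbations. Assumption 2.4 holds if $\ell$ is twice continuously differentiable and its global maximizers are interior and non-degenerate. It does not restrict the other critical points. Assumption 2.5 is used only for the negative results. No mixing condition on the hidden chain is needed.

**Theorem 2.1.** *Suppose that Assumptions 2.1 – 2.4 hold. Then, there exist $A,K,C\in[1,\infty)$ (depending only on the model, the data and the law of $\xi$) such that the following hold for every $\mu_0$.*

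*(i) Let $\sigma_m\to0$, $J_m\sigma_m\to\infty$ and $J_m/\log m\to\infty$. Suppose that one of the following conditions is satisfied:*

*(a) $\sigma_m\ge A/\log m$ for all large $m$;*

*(b) for some $\nu>2$, the density of $\xi$ is bounded below by a positive multiple of $(1+|z|)^{-d-\nu}$, and $\sum_m\sigma_m^\nu=\infty$.*

*Then, $\mu_m(\rho)\to0$ almost surely. In particular, if $\ell$ has a unique maximizer $\theta^*$, then $b_m\to\theta^*$ almost surely.*

*(ii) Let $\sigma_m=\sigma\le1/K$ and $J_m=J\ge K\sigma^{-1}\log(1/\sigma)$ for all $m$. Then,*
$$
\limsup_{m\to\infty}E\,\mu_m(\rho)\le C\sigma .
$$

**Theorem 2.2.** *Suppose that Assumptions 2.1 – 2.4 hold and that the support of $\mu_0$ contains a maximizer of $\ell$. Then, there exist $\eta_0,\kappa,c\in(0,1]$ and $K,C\in[1,\infty)$ (depending only on the model, the data, the law of $\xi$ and $\mu_0$) with the following property. If $M\le\infty$ and, for $1\le m\le M$,*
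$$
\eta_m\ge K\sigma_m,\qquad 0\le\eta_{m-1}-\eta_m\le\kappa\sigma_m^2,\qquad J_m\sigma_m\ge K, \tag{2.1}
$$
*then $\mu_m(\rho)\le C\eta_m$ for all $m\le M$, except on an event of probability at most*
$$
2\sum_{m=1}^M\exp\Big(-c\inf_{m\le k\le M}J_k\eta_k\Big). \tag{2.2}
$$

**Theorem 2.3.** *Let $\sigma_m\to0$, and let $\mu_0$ be arbitrary.*

*(i) Suppose that Assumptions 2.1, 2.3 and 2.5 hold and that $J_m=J$ is constant. Then, $P(b_m\to\theta^\circ)=0$ for every interior point $\theta^\circ$ of $\Theta$.*

*(ii) There is a model with $d=T=1$ and Gaussian $\xi$ which satisfies Assumptions 2.1 – 2.5, has a unique maximizer $\theta^*$, and has the following property whenever $\sum_m\sigma_m^2=\infty$. For every sufficiently large constant $J_m=J$,*
$$
\liminf_{m\to\infty}P(|b_m-\theta^*|\le1/2)\le e^{-J/2}. \tag{2.3}
$$
*Moreover, there is a sequence $J_m\uparrow\infty$ for which this lower limit is zero.*

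These theorems are proved in Section 7.

In Theorem 2.1(a), the condition $J_m\sigma_m\to\infty$ is automatic, so $J_m/\log m\to\infty$ is the only requirement on the number of particles. Case (b) allows polynomial cooling. Heavy-tailed perturbations are used for the exact filter in [2]. Theorem 2.1(ii) makes the relation between $J$ and $\sigma$ explicit: a step size of order $\log J/J$ gives a gap of the same order.

Theorem 2.2 allows much faster cooling. Take
$$
\sigma_m=\frac{s}{m+m_0},\qquad \eta_m=K\sigma_m,\qquad J_m=\lceil a(m+m_0)\log(m+m_0)\rceil,
$$
where $s=2K/\kappa$, $m_0=Ks/\eta_0$ and $a\ge1$. Then (2.1) holds, and (2.2) with $M=\infty$ is arbitrarily small for large $a$. Hence, with high probability, the gap is $O(1/m)$ simultaneously for all $m$. A gap $\delta$ therefore costs $O(\delta^{-2}\log(1/\delta))$ simulated trajectories.

We do not determine the exact borderline between Theorems 2.1 and 2.3. We also do not optimize the constants in $T$, on which they depend exponentially.

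Several ingredients have close relatives elsewhere. Writing the effect of selection as a covariance goes back to Price [17], and exponential drift bounds to Hajek [8]. Following the mass above a fitness level is the idea of level-based analysis [3]. Genetic algorithms with vanishing mutation on finite spaces are studied by Cerf [1]. The proof of Theorem 2.3(i) follows the pattern of Pemantle [16]. The mechanism behind Theorem 2.3(ii) is familiar in population genetics, where the stationary law of a finite population depends on its effective size [15] and the variance of offspring numbers affects evolution [6].

Throughout the proofs, $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on the model, the data and the law of $\xi$. Symbols introduced inside a proof are local to it.

## 3. Results Related to Empirical Measures

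In this section, we bound the exponential moments of the Monte Carlo error of one pass. These bounds are used in Propositions 4.2 and 4.3. The first result is an exponential version of the ratio estimate [18, Proposition 3.1]. Its bias term is an $L_1$ norm, which matters when few particles contribute.

**Proposition 3.1.** *Let $Z_1,\dots,Z_J$ be independent with law $\pi$. Let $G$ and $k$ be measurable functions with $0<\gamma\le G\le1$ and $|k|\le B$. Then, there exists $C$ (depending only on $\gamma$ and $B$) such that*
$$
\log E\exp\left(J\,\frac{\sum_iG(Z_i)k(Z_i)}{\sum_iG(Z_i)}\right)\le J\,\frac{\pi(Gk)}{\pi(G)}+C\big(\pi(|k|)+J\pi(k^2)\big).
$$

*Proof.* Let $W=G/\pi(G)$ and $\bar k=k-\pi(Wk)$. Then $\gamma\le W\le1/\gamma$ and $\pi(W\bar k)=0$. Moreover, $\pi(|\bar k|)\le C\pi(|k|)$ and $\pi(\bar k^2)\le C\pi(k^2)$. Put
$$
S=\frac1J\sum_iW(Z_i),\qquad U=\frac1S\sum_iW(Z_i)\bar k(Z_i),\qquad \psi(t)=Ee^{tU},\quad 0\le t\le1 .
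$$
We have to bound $\log\psi(1)$.

Let $S^i,U^i$ be obtained from $S,U$ by replacing $W(Z_i)$ with $1$ and $\bar k(Z_i)$ with $0$. They are independent of $Z_i$, we have $S,S^i\ge\gamma$, and
$$
|S-S^i|\le\frac CJ,\qquad |U-U^i|\le C\Big(|\bar k(Z_i)|+\frac1J\sum_{j\ne i}|\bar k(Z_j)|\Big)\le C. \tag{3.1}
$$
Thus, $e^{tU}$ and $e^{tU^i}$ are within a constant factor of each other. For non-negative $f,f'$, this gives
$$
E\big(f(Z_1)e^{tU}\big)\le C\pi(f)\psi(t),\qquad E\big(f(Z_1)f'(Z_2)e^{tU}\big)\le C\pi(f)\pi(f')\psi(t). \tag{3.2}
$$
By exchangeability and $\pi(W\bar k)=0$,
$$
\psi'(t)=J\,E\left(W(Z_1)\bar k(Z_1)\Big(\frac{e^{tU}}{S}-\frac{e^{tU^1}}{S^1}\Big)\right).
$$
The inner difference is at most $C(|U-U^1|+|S-S^1|)e^{tU}$ in absolute value. Hence, (3.1) and (3.2) yield
$$
\psi'(t)\le C\big(J\pi(\bar k^2)+J\pi(|\bar k|)^2+\pi(|\bar k|)\big)\psi(t).
$$
Since $\pi(|\bar k|)^2\le\pi(\bar k^2)$, integration over $[0,1]$ completes the proof. ∎

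Let $\mathbb E_\mu$ denote expectation for a single trajectory without resampling, that is, $\vartheta\sim\mu$ followed by $\theta_0,X_0,\dots,\theta_T,X_T$. We write $\mathbb E_\theta$ when $\mu=\delta_\theta$, and abbreviate $\mathsf L(\theta_0,\dots,\theta_T)$ to $\mathsf L$. For a function $h(\vartheta,\theta_T)$, define
$$
\mu^+(h)=\frac{\mathbb E_\mu(\mathsf Lh)}{\mathbb E_\mu(\mathsf L)},\qquad \hat\mu(h)=\frac{\sum_jw_T^j\,h(\vartheta^j,\theta_T^j)}{\sum_jw_T^j}.
$$
In $\hat\mu(h)$, the symbol $\vartheta^j$ stands for the initial draw from which the $j$-th final particle descends.

**Proposition 3.2.** *Suppose that Assumption 2.1 holds. Then, there exists $C$ (depending only on $\varepsilon$ and $T$) such that, for any real $\Lambda$ with $|\Lambda|\sup|h|\le J$,*
$$
\log E\,e^{\Lambda\hat\mu(h)}\le\Lambda\mu^+(h)+\frac{C|\Lambda|}{J}\,\mathbb E_\mu|h|+\frac{C\Lambda^2}{J}\,\mathbb E_\mu h^2 .
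$$

*Proof.* Let $Z_n=(\vartheta,\theta_0,X_0,\dots,\theta_n,X_n)$, and let $Z_n^j$ be the ancestral path of particle $j$ at step $n$, before resampling. Define
$$
G_n(z)=\mathbb E_\mu\Big(\prod_{i=n}^Tg_{i,\theta_i}(X_i)\,\Big|\,Z_n=z\Big)\in[\varepsilon^T,1],\qquad \Psi_n(k)=\frac{\sum_jG_n(Z_n^j)k(Z_n^j)}{\sum_jG_n(Z_n^j)},
$$
and the Markov kernels
$$
P_nk(z)=\frac{\mathbb E_\mu(G_n(Z_n)k(Z_n)\mid Z_{n-1}=z)}{\mathbb E_\mu(G_n(Z_n)\mid Z_{n-1}=z)} .
$$
For $n=1$, the expectations in $P_1$ are unconditional, and $\Psi_0$ is the identity on constants. Then $\Psi_T=\hat\mu$ and $P_1\cdots P_T=\mu^+$. The quantities $\Psi_n(P_{n+1}\cdots P_Th)$ thus interpolate between $\mu^+(h)$ and $\hat\mu(h)$, as in [18].

Given the earlier steps, the $Z_n^j$ are independent with a common law $\pi$, and $\pi(G_nk)/\pi(G_n)=\Psi_{n-1}(P_nk)$. Put $N(k)=|k|/J+k^2$. Proposition 3.1 and the lower bound on $G_n$ give
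$$
E\big(e^{J\Psi_n(k)}\mid\text{earlier steps}\big)\le\exp\Big(J\Psi_{n-1}\big(P_n(k+CN(k))\big)\Big).
$$
We apply this successively to $k_T=\Lambda h/J$ and $k_{n-1}=P_n(k_n+CN(k_n))$, obtaining $\log Ee^{\Lambda\hat\mu(h)}\le Jk_0$. All $k_n$ are bounded by a constant depending on $\varepsilon$ and $T$. By convexity of $N$, we have $N(k_{n-1})\le CP_nN(k_n)$. Hence, $k_0\le\mu^+(k_T)+C\mu^+(N(k_T))$. The claim follows because $\mu^+(N(k_T))\le\varepsilon^{-T}\mathbb E_\mu N(k_T)$. ∎

## 4. Results Related to a Single Pass

In this section, we derive two drift inequalities. The first controls the mass near the global maximum, and the second controls the average gap. Assumptions 2.1 – 2.4 are in force in this section and the next. We put
$$
\delta=\ell(\theta_T)-\ell(\vartheta),\qquad Y_\eta(\mu)=\mu\big((1-\rho/\eta)_+^2\big)\in[0,1].
$$

**Lemma 4.1.** *Let $\theta\in\Theta$ and $\sigma\in(0,1]$.*

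*(i) $\mathbb E_\theta(\mathsf L-L(\theta))^2+\mathbb E_\theta\delta^2\le C\sigma^2$.*

*(ii) The quantity $|\mathbb E_\theta\mathsf L-L(\theta)|+|\mathbb E_\theta(\mathsf L\delta)|$ is at most $C\sigma$, and at most $C\sigma^2$ if $\rho(\theta)\le\eta_*$. In particular, it is at most $C\sigma(\sigma+\rho(\theta))$.*

*(iii) If $\rho(\theta)\le\eta_*$ and $\sigma\le c\sqrt{\rho(\theta)}$, then $\mathbb E_\theta(\mathsf L\delta_+^2)\ge c\sigma^2\rho(\theta)$.*

*Proof.* Let $\xi_0,\dots,\xi_T$ be the perturbations along the trajectory and $\Xi=\sum_n|\xi_n|$. Since $\Pi$ is non-expansive, $|\theta_n-\theta|\le\sigma\Xi$. This gives (i) and the first bound in (ii).

Suppose that $\rho(\theta)\le\eta_*$. Then $\theta_n-\theta=\sigma(\xi_0+\dots+\xi_n)$ unless $\sigma\Xi\ge r$. In that case, the two sides differ by at most $2\sigma\Xi\le2\sigma^2\Xi^2/r$. Thus $|\mathbb E_\theta(\theta_n-\theta)|\le C\sigma^2$, and Taylor's formula gives $|\mathbb E_\theta\mathsf L-L(\theta)|+|\mathbb E_\theta\delta|\le C\sigma^2$. Writing $\mathsf L\delta=L(\theta)\delta+(\mathsf L-L(\theta))\delta$ and using (i), we obtain (ii).

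For (iii), let $e=\nabla\ell(\theta)/|\nabla\ell(\theta)|$. With probability at least $c$, all $\xi_n$ lie in $B(r_0e,r_0/2)$. On this event, $\Pi$ is inactive and
$$
\delta\ge\sigma r_0|\nabla\ell(\theta)|/2-C\sigma^2\ge c\sigma\sqrt{\rho(\theta)} .
$$
Since $\mathsf L\ge\varepsilon^T$, the claim follows. ∎

**Proposition 4.2.** *There exist $\bar\eta,y_0,\lambda_1,c_1\in(0,1]$ and $K_1,C_1\in[1,\infty)$ such that the following holds for every $\mu$. If $K_1\sigma\le\eta\le\bar\eta$, $J\sigma\ge K_1$ and $0\le\Lambda\le\lambda_1J\eta$, then, with $Y=Y_\eta(\mu)$,*
$$
E\,e^{-\Lambda Y_\eta(\mu')}\le\exp\Big(-\Lambda\Big[Y+\frac{\sigma^2}{\eta}\big(c_1Y-C_1\mathbf 1_{\{Y>y_0\}}\big)\Big]\Big).
$$

*Proof.* We take $\bar\eta\le\eta_*$. The generic constants below do not depend on $\bar\eta$, $K_1$, $\lambda_1$. Define
$$
u=(1-\rho/\eta)_+,\quad \varphi=u^2,\quad p=\mu(\rho\le\eta),\quad \Gamma=\operatorname{Cov}_\mu(\varphi,\ell),\quad \Delta=\Gamma+\sigma^2p/\eta .
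$$
The function $\varphi$ is a non-decreasing function of $\ell$ with Lipschitz constant $2/\eta$. We use the identity $2\operatorname{Cov}(f,f')=E[(f-\tilde f)(f'-\tilde f')]$, where the tilde denotes an independent copy. It gives
$$
\operatorname{Var}_\mu\varphi\le2\Gamma/\eta,\qquad \operatorname{Cov}_\mu(\varphi,L)\ge\varepsilon^T\Gamma\ge0. \tag{4.1}
$$
As $(\varphi-Y)_+$ vanishes outside $\{\rho\le\eta\}$, we have
$$
\sigma\mu(|\varphi-Y|)=2\sigma\mu((\varphi-Y)_+)\le2\sigma\sqrt{p\operatorname{Var}_\mu\varphi}\le2\Delta. \tag{4.2}
$$
Up to an additive constant, $\ell=\eta u-(\rho-\eta)_+$. Since $\operatorname{Cov}_\mu(\varphi,u)\ge0$ and $\varphi\,(\rho-\eta)_+=0$, it follows that
$$
\mu\big((\rho-\eta)_+|\varphi-Y|\big)=Y\mu((\rho-\eta)_+)\le\Gamma. \tag{4.3}
$$

Let
$$
h=\mathbf 1_{\{\rho(\vartheta)\le\eta\}}\varphi(\theta_T)-Y=\big(\varphi(\vartheta)-Y\big)+\mathbf 1_{\{\rho(\vartheta)\le\eta\}}\big(\varphi(\theta_T)-\varphi(\vartheta)\big).
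$$
Then $|h|\le1$ and $Y_\eta(\mu')-Y\ge\hat\mu(h)$. We estimate the two parts of $\mathbb E_\mu(\mathsf Lh)$ in turn.

*Selection.* By Lemma 4.1(ii) and $\sigma\le\eta$, we have $|\mathbb E_\theta\mathsf L-L(\theta)|\le C\sigma(\eta+(\rho(\theta)-\eta)_+)$. Hence, (4.1) – (4.3) yield
$$
\mathbb E_\mu\big(\mathsf L(\varphi(\vartheta)-Y)\big)\ge\varepsilon^T\Gamma-C\eta\Delta. \tag{4.4}
$$

*Perturbation.* If $\rho(\vartheta)\le\eta$, then, with $u=u(\vartheta)$,
$$
\varphi(\theta_T)=(u+\delta/\eta)_+^2\ge u^2+2u\delta/\eta+\delta_+^2/\eta^2 .
$$
When $u\le1/2$, we have $\rho(\vartheta)\ge\eta/2$, so Lemma 4.1(iii) applies if $K_1$ is large. Together with Lemma 4.1(ii), this gives, for $\rho(\theta)\le\eta$,
$$
\mathbb E_\theta\big(\mathsf L(\varphi(\theta_T)-\varphi(\theta))\big)\ge\frac{\sigma^2}{\eta}\big(c\mathbf 1_{\{u(\theta)\le1/2\}}-Cu(\theta)\big).
$$
Consequently, for a sufficiently small constant $\alpha\in(0,1/2]$ and $q=\mu(u>\alpha)$, the second part of $\mathbb E_\mu(\mathsf Lh)$ is at least
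$$
(cp-Cq)\,\sigma^2/\eta. \tag{4.5}
$$

Set $y_0=\alpha^2/2$. If $Y\le y_0$, then $qy_0^2\le\operatorname{Var}_\mu\varphi\le2\Gamma/\eta$, and so $q\sigma^2/\eta\le C\Delta/K_1^2$. Otherwise, we use $q\le1$. We now add (4.4) and (4.5), take $\bar\eta$ small and $K_1$ large, and divide by $\mathbb E_\mu\mathsf L\in[\varepsilon^T,1]$. This gives
$$
\mu^+(h)\ge c\Delta-C\frac{\sigma^2}{\eta}\mathbf 1_{\{Y>y_0\}}. \tag{4.6}
$$

*Monte Carlo error.* By Lemma 4.1(i), (4.1) and (4.2),
$$
\sigma\mathbb E_\mu|h|\le2\Delta+C\sigma^2p/\eta\le C\Delta,\qquad \mathbb E_\mu h^2\le2\operatorname{Var}_\mu\varphi+C\sigma^2p/\eta^2\le C\Delta/\eta .
$$
Proposition 3.2 therefore gives
$$
\log Ee^{-\Lambda\hat\mu(h)}\le-\Lambda\big(\mu^+(h)-C\Delta/K_1-C\lambda_1\Delta\big).
$$
For large $K_1$ and small $\lambda_1$, the last two terms are absorbed by half of the term $c\Delta$ in (4.6). The claim follows since $\Delta\ge\sigma^2p/\eta\ge\sigma^2Y/\eta$. ∎

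**Proposition 4.3.** *There exist $\lambda_2,c_2\in(0,1]$ and $K_2,C_2\in[1,\infty)$ such that the following holds for every $\mu$. If $J\sigma\ge K_2$ and $0\le\Lambda\le\lambda_2J$, then, with $Z=\mu(\rho)$ and $V=\operatorname{Var}_\mu\ell$,*
$$
E\,e^{\Lambda\mu'(\rho)}\le\exp\big(\Lambda[Z-c_2V+C_2\sigma(\sigma+Z)]\big).
$$

*Proof.* Let $h=\rho(\theta_T)-Z=(\rho(\vartheta)-Z)-\delta$, so that $\hat\mu(h)=\mu'(\rho)-Z$. Since $\operatorname{Cov}_\mu(L,\rho)\le-\varepsilon^TV$, Lemma 4.1(ii) gives
$$
\mathbb E_\mu(\mathsf Lh)\le-\varepsilon^TV+C\sigma\sqrt V+C\sigma(\sigma+Z).
$$
Hence, $\mu^+(h)\le-cV+C\sigma(\sigma+Z)$. Moreover, $\sigma\mathbb E_\mu|h|$ and $\mathbb E_\mu h^2$ are both at most $C(V+\sigma^2)$. The claim follows from Proposition 3.2 with $K_2$ large and $\lambda_2$ small. ∎

## 5. Results Related to Stability of Particle Population

In this section, we show that a population which has reached the global maximum stays there and contracts around it. We then estimate the time needed to reach it. The constants of Propositions 4.2 and 4.3 are now fixed.

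**Lemma 5.1.** *Let $\{V_m\}$ be a bounded adapted process with $V_0\le v$, let $\tau$ be a stopping time, and let $0\le\Lambda_1\le\Lambda_2\le\cdots$. Suppose that, on $\{\tau\ge m\}$,*
$$
E(e^{\Lambda V_m}\mid\mathcal F_{m-1})\le e^{\Lambda\max\{V_{m-1},v\}}\quad\text{for all }\Lambda\in[0,\Lambda_m].
$$
*Then, $P(V_m\ge v+w\text{ for some }m\le\tau\wedge M)\le\sum_{k=1}^Me^{-\Lambda_kw}$ for all $w>0$ and finite $M$.*

*Proof.* Fix $k\ge1$. On $\{V_{k-1}\le v,\ \tau\ge k\}$, consider $e^{\Lambda_kV_j}$, $j\ge k$, stopped when $V_j\le v$ or $j=\tau\wedge M$. This is a non-negative supermartingale whose initial conditional mean is at most $e^{\Lambda_kv}$. It reaches $e^{\Lambda_k(v+w)}$ with probability at most $e^{-\Lambda_kw}$. Every crossing of $v+w$ occurs during one of these excursions. ∎

**Proposition 5.2.** *For each $\beta\in(0,y_0/2]$, there exist $\kappa,c,K,C$ (depending also on $\beta$) with the following property. Let $\eta_0=\bar\eta$ and $Y_{\bar\eta}(\mu_0)\ge\beta$, and let (2.1) hold. Then, outside an event of probability at most (2.2),*
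$$
Y_{\eta_m}(\mu_m)>\beta/2\quad\text{and}\quad\mu_m(\rho)\le C\eta_m\qquad\text{for all }m\le M .
$$

*Proof.* By monotone convergence, we may assume $M<\infty$. Put
$$
Y_m=Y_{\eta_m}(\mu_m),\qquad Z_m=\mu_m(\rho),\qquad \Lambda_m=\min\{\lambda_1,\lambda_2\}\min_{m\le k\le M}J_k\eta_k .
$$
Let $\kappa=c_1\beta/4$, and let $\tau$ be the first $m$ with $Y_m\le\beta/2$. We work on $\{\tau\ge m\}$ and abbreviate $\eta=\eta_{m-1}$, $\sigma=\sigma_m$.

Since $(1-\rho/\eta_m)_+\ge(1-\rho/\eta)_+-(\eta-\eta_m)/\eta$, we have
$$
Y_m\ge Y_\eta(\mu_m)-2\kappa\sigma^2/\eta .
$$
As $Y_{m-1}>\beta/2$, this loss is covered by the gain $c_1Y_{m-1}\sigma^2/\eta$ in Proposition 4.2. Moreover, $C_1\sigma^2/\eta\le C_1/K^2\le y_0/2$ for large $K$. Thus, for $0\le\Lambda\le\Lambda_m$,
$$
E(e^{-\Lambda Y_m}\mid\mathcal F_{m-1})\le e^{-\Lambda\min\{Y_{m-1},\beta\}} .
$$
Lemma 5.1 with $V_m=-Y_m$ gives $P(\tau\le M)\le\sum_{k=1}^Me^{-\Lambda_k\beta/2}$.

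Next, write $Z=Z_{m-1}$ and $V=\operatorname{Var}_{\mu_{m-1}}\ell$, and put $Z^+=Z-c_2V+C_2\sigma(\sigma+Z)$. On $\{\tau\ge m\}$, we have $\mu_{m-1}(\rho\le\eta)\ge\beta/2$. Also, $\eta_m/\eta\ge1-\kappa\eta/K^2$. There are two cases, and in both we take $K$ large.

- If $Z\ge2\eta$, then $V\ge\beta Z^2/8$ and $\sigma\le Z/K$. Hence, $Z^+\le Z(1-c_2\beta Z/16)\le Z\eta_m/\eta$.
- If $Z<2\eta$, then $Z^+\le3\eta_m$.

Proposition 4.3, applied with $\Lambda/\eta_m$ in place of $\Lambda$, now gives
$$
E(e^{\Lambda Z_m/\eta_m}\mid\mathcal F_{m-1})\le e^{\Lambda\max\{Z_{m-1}/\eta_{m-1},\,3\}},\qquad 0\le\Lambda\le\Lambda_m .
$$
We apply Lemma 5.1 with $V_m=Z_m/\eta_m$, $v=\max\{3,\max\rho/\bar\eta\}$ and $w=1$. Adding the two probabilities completes the proof. ∎

Fix a maximizer $\theta^*$ and a ball $B^*=B(\theta^*,r_1)\subset\Theta$ on which $\rho\le\bar\eta/2$. Note that, for $m\ge1$, every atom of $\mu_m$ has mass at least $\varepsilon/J_m$.

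**Lemma 5.3.** *There exist $\bar\sigma,c_3\in(0,1)$ and $C_3\in[1,\infty)$ such that the following hold if $n>m\ge1$, and if $\sigma_k\le\bar\sigma$ and $J_k\sigma_k\ge K_1$ for $m<k\le n$.*

*(i) If $\sum_{k=m+1}^n\sigma_k\ge C_3$, then $P(\mu_n(B^*)>0\mid\mathcal F_m)\ge e^{-C_3(n-m)}$.*

*(ii) If $\sum_{k=m+1}^n\sigma_k^2\ge C_3(1+\log J_m)$, then, on $\{\mu_m(B^*)>0\}$,*
$$
P\big(Y_{\bar\eta}(\mu_k)>y_0\text{ for some }k\in[m,n]\mid\mathcal F_m\big)\ge c_3 .
$$

*Proof.* Take $\bar\sigma\le\min\{\bar\eta/K_1,\ r_1/(9r_0)\}$.

(i) We follow one line of descent, starting from an atom of $\mu_m$. In each resampling step, the current particle has an offspring with probability at least $1-e^{-\varepsilon}$. We follow its first offspring. Let it be at distance $D$ from $\theta^*$, and let $e$ be a unit vector pointing towards $\theta^*$. With probability at least $c$, its next perturbation lies in $B(r_0e,r_0/2)$. The new distance $D'$ then satisfies
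$$
D'^2\le D^2-D\sigma r_0+9\sigma^2r_0^2/4 .
$$
Considering $D\ge r_1/2$ and $D<r_1/2$ separately, we get $D'\le\max\{D-\sigma r_0/4,\ r_1\}$. The probability that all these events occur in $n-m$ passes is at least $c^{\,n-m}$. If $C_3\ge4\operatorname{diam}\Theta/r_0$, the line then ends in $B^*$.

(ii) Put $Y_k=Y_{\bar\eta}(\mu_k)$, $\Lambda_m=\lambda_1\bar\eta J_m$ and $\Lambda_k=\Lambda_{k-1}/(1+c_1\sigma_k^2)$. By Proposition 4.2, the process $e^{-\Lambda_kY_k}$, stopped when $Y_k>y_0$, is a supermartingale. Let $\gamma=\lambda_1\bar\eta\varepsilon/8$. Since $Y_m\ge\varepsilon/(4J_m)$, the initial value of the process is at most $e^{-2\gamma}$. For large $C_3$, we have $\Lambda_ny_0\le\gamma$. On the event that $Y_k\le y_0$ throughout $[m,n]$, the final value is therefore at least $e^{-\gamma}$. Hence, this event has conditional probability at most $e^{-\gamma}$. ∎

## 6. Results Related to a Fixed Number of Particles

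In this section, we collect the estimates needed for Theorem 2.3. Here, and in the proof of that theorem, constants may also depend on $J$. Let $b,b'$ be the means of $\mu,\mu'$, and let $D,D'$ be the diameters of their supports. Let $\Xi$ be the sum of the norms of all perturbations used in the pass. Every parameter value arising in the pass lies within $\sigma\Xi$ of the initial draw from which it descends. In particular,
$$
|b'-b|\le D+\sigma\Xi. \tag{6.1}
$$

**Lemma 6.1.** *Suppose that Assumptions 2.1, 2.3 and 2.5 hold. Let $\mu$ consist of at most $J$ atoms, each of mass at least $\varepsilon/J$.*

*(i) There exists $\varrho\in(0,1)$ such that $\|D'\|_{L_4}\le\varrho D+C\sigma$.*

*(ii) Let $B(\theta^\circ,2R)\subset\Theta$ and $\operatorname{supp}\mu\subset B(\theta^\circ,R)$, and let $\Delta$ be the first coordinate of $b'-b$. Then, for small $\sigma$ and with constants depending on $R$,*
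$$
|E\Delta|\le C(D^2+\sigma^2),\qquad \operatorname{Var}\Delta\ge c\sigma^2 .
$$

*Proof.* (i) With probability at least $J^{-J}$, all initial draws coincide. On this event $D'\le2\sigma\Xi$, and otherwise $D'\le D+2\sigma\Xi$. Minkowski's inequality gives the claim.

(ii) Consider a reference pass with the same initial draws and perturbations, in which $\Pi$ is omitted and all kernels and weights are evaluated at $b$. Its states, weights and ancestral indices are independent of the initial draws and the perturbations. Hence, its expected displacement of the mean is zero.

Given the initial draws and the perturbations, Assumption 2.5 allows us to couple the two passes so that all states and ancestral indices agree, except with probability $C(D+\sigma\Xi)$. When they agree, the normalized final weights differ by at most $C(D+\sigma\Xi)$, and the positions coincide unless $\sigma\Xi\ge R$. Since (6.1) holds for both passes, $|E\Delta|\le CE(D+\sigma\Xi)^2$.

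Let $e$ be the first coordinate vector. With probability at least $c$, all initial draws equal an atom with the largest first coordinate, and all perturbations lie in $B(r_0e,r_0/2)$. Then $\Delta\ge\sigma r_0/2$. Similarly, $\Delta\le-\sigma r_0/2$ with probability at least $c$. This gives the variance bound. ∎

Let $D_k$ be the diameter of the support of $\mu_k$. If $J_k=J$ for $k>m$, and $\mu_m$ is as in Lemma 6.1, then part (i) and Young's convolution inequality give
$$
\sum_{k=m}^n\|D_k\|_{L_4}^q\le C\Big(\|D_m\|_{L_4}^q+\sum_{k=m+1}^n\sigma_k^q\Big),\qquad q=2,3. \tag{6.2}
$$

## 7. Proof of Main Results

In this section, Theorems 2.1 and 2.2 are deduced from Proposition 5.2 and Lemma 5.3. Theorem 2.3 is deduced from the results of Section 6.

**Proof of Theorem 2.2.** We have $Y_{\bar\eta}(\mu_0)\ge\mu_0(\rho\le\bar\eta/2)/4>0$. The claim is therefore Proposition 5.2 with $\eta_0=\bar\eta$ and $\beta=\min\{y_0/2,\ Y_{\bar\eta}(\mu_0)\}$. ∎

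**Proof of Theorem 2.1.** (i) In both cases, $\sum_m\sigma_m^2=\infty$. We first show that, almost surely, $\mu_k(B^*)>0$ for infinitely many $k$.

In case (a), divide $[k,2k]$ into blocks of $\lceil C_3/\sigma_{2k}\rceil=O(\log k)$ passes. By Lemma 5.3(i), each block ends with an atom in $B^*$ with conditional probability at least $c\exp(-C_3^2/\sigma_{2k})$. This is at least $c(2k)^{-1/2}$ if $A\ge2C_3^2$. The number of blocks is at least $ck/\log k$, so the probability that all of them fail tends to zero.

In case (b), the last perturbation of pass $k$ sends the first particle into $B^*$ with conditional probability at least $c\sigma_k^\nu$. The claim follows from the conditional Borel–Cantelli lemma.

Now fix $\eta\in(0,\bar\eta)$, and let $m$ be large. By the preceding claim and Lemma 5.3(ii), with probability at least $c_3$ given $\mathcal F_m$, there is a first time $m'\ge m$ at which $Y_{\bar\eta}(\mu_{m'})>y_0$. From that time on, we apply Proposition 5.2 with $\beta=y_0/2$ and
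$$
\eta_k=\max\Big\{\eta,\ \bar\eta-\kappa\sum_{m'<i\le k}\sigma_i^2\Big\}.
$$
Condition (2.1) holds because $m$ is large, and $\eta_k=\eta$ eventually. The failure probability is at most $2\sum_{k>m}e^{-cJ_k\eta}$. This is at most $1/2$ for large $m$, because $J_k/\log k\to\infty$. Hence,
$$
P\Big(\limsup_{k\to\infty}\mu_k(\rho)\le C\eta\ \Big|\ \mathcal F_m\Big)\ge c_3/2
$$
for all large $m$. By Lévy's zero–one law, this event has probability one. Letting $\eta\to0$ along a sequence, we get $\mu_k(\rho)\to0$ almost surely. The statement about $b_k$ follows from compactness of $\Theta$ and continuity of $\rho$.

(ii) By Lemma 5.3, from any state $\mu_m$, $m\ge1$, the process $Y_{\bar\eta}(\mu_k)$ exceeds $y_0$ within $C\sigma^{-2}(1+\log J)$ passes with probability at least $e^{-C/\sigma}$. Repeating the attempt, it does so within $n_1=\lceil e^{C/\sigma}(1+\log J)\rceil$ passes with probability at least $1-\sigma$.

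Let $m>n_1$, and apply this from time $m-n_1$. Then apply Proposition 5.2 with $\beta=y_0/2$ and $\eta_k\equiv\bar\eta$, from the first such exceedance up to time $m$. For large $K$, we obtain
$$
P\big(Y_{\bar\eta}(\mu_m)\le y_0/4\big)\le\sigma+2n_1e^{-cJ}\le2\sigma .
$$
On the complementary event, we apply Proposition 5.2 once more from time $m$, now with $\beta=y_0/4$. Let $\kappa$ and $K'$ be its constants in (2.1). Take $\eta_k=\max\{K'\sigma,\ \bar\eta-\kappa\sigma^2(k-m)\}$ and $n_2=\lceil\bar\eta/(\kappa\sigma^2)\rceil$. Then $\mu_{m+n_2}(\rho)\le C\sigma$, except with probability $2n_2e^{-cJ\sigma}$, which is at most $\sigma$ for large $K$. Since $\rho$ is bounded, $E\mu_{m+n_2}(\rho)\le C\sigma$ for all $m>n_1$. ∎

**Proof of Theorem 2.3(i).** Choose $R$ with $B(\theta^\circ,2R)\subset\Theta$, and let $x_k$ be the first coordinate of $b_k-\theta^\circ$. Suppose first that $m$ is large and that $\mu_m$ is a Dirac mass in $B(\theta^\circ,R)$.

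Let $s_0>0$ be a small constant, chosen below. If $\sum_k\sigma_k^2=\infty$, choose $n$ so that $s^2=\sum_{m<k\le n}\sigma_k^2$ lies in $[s_0^2,4s_0^2]$. Otherwise, take $n=\infty$, so that $0<s\le2s_0$ for large $m$. Let $\tau$ be the first $k>m$ with $\operatorname{supp}\mu_k\not\subset B(\theta^\circ,R)$.

For $k\le\tau$, split $x_k-x_{k-1}$ into its conditional mean and a martingale difference. For $k>\tau$, replace these by zero and by an independent symmetric sign times $\sigma_k$. Let $S$ and $N$ be the respective sums over $m<k\le n$. Lemma 6.1, (6.1), (6.2) and Burkholder's inequality give
$$
E|S|\le Cs^2,\qquad EN^2\ge cs^2,\qquad \|N\|_{L_4}\le Cs .
$$
Thus $\|x_m+N\|_{L_4}\le C\|x_m+N\|_{L_2}$. By the Paley–Zygmund inequality, there is $c'>0$, independent of $m$, $x_m$ and $s_0$, with $P(|x_m+N|\ge2c's)\ge2c'$. Choose $s_0$ so small that $P(|S|>c's)\le c'$. Then, with probability at least $c'$, either $\tau<\infty$ or $|x_n|\ge c's$. Here $x_\infty$ denotes the limit, which exists on $\{\tau=\infty\}$ when $n=\infty$. In either case, the event
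$$
E_m=\{\operatorname{supp}\mu_k\subset B(\theta^\circ,R)\text{ and }|x_k|<c's_0\text{ for all }k>m,\ \ x_k\to0\}
$$
fails.

For general $\mu_m$, all initial draws of the next pass equal a heaviest atom with probability at least $J^{-J}$. The algorithm then evolves as from that Dirac mass. Hence, $P(E_{m_0}\mid\mathcal F_m)\le1-c'J^{-J}$ for every $m_0$ and all large $m>m_0$. Lévy's zero–one law gives $P(E_{m_0})=0$.

Finally, some atom of $\mu_k$ is at distance at least $D_k/2$ from $b_k$. With conditional probability at least $c$, all initial draws equal this atom and all perturbations have norm at most $2r_0$. Then $|b_{k+1}-b_k|\ge D_k/2-C\sigma_{k+1}$. By the conditional Borel–Cantelli lemma, $D_k\to0$ almost surely on $\{b_k\to\theta^\circ\}$. This event is therefore contained in $\bigcup_{m_0}E_{m_0}$, up to a null set. ∎

**Proof of Theorem 2.3(ii).** *The model.* Let $\Theta=[0,5]$, and let $\xi$ be standard Gaussian. Let $f$ be a smooth function with a unique, non-degenerate global maximum $f(1)=0$, with $f=-2$ on $[2,3]$, and with $f(4)=-1$. Let $t:\Theta\to[0,2/3]$ be smooth, with $t=2/3$ on $[0,2]$ and $t=0$ on $[3,5]$. The state $X_1$ is Bernoulli with mean $1/10$, independently of $X_0$ and $\theta$. We observe $y_1=1$ from a binary variable with success probability
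$$
g_\theta(1)=e^{f(\theta)}(1+9t(\theta))/7,\qquad g_\theta(0)=e^{f(\theta)}(1-t(\theta))/7 .
$$
Then $\ell=f-\log7$, $\theta^*=1$, and Assumptions 2.1 – 2.5 hold. The relative second moment of the weight is
$$
s(\theta)=\frac{Eg_\theta(X_1)^2}{L(\theta)^2}=1+9t(\theta)^2 .
$$
Put $u(\theta)=\int_1^\theta f'/s$. Then $u=f/5\le0$ on $[0,2]$, while $u(4)=-2/5+1=3/5$. Choose an open interval $I\subset(3,9/2)$ around $4$ on which $u\ge1/2$.

*Expansion of one pass.* Let $\omega_j(\theta^1,\dots,\theta^J)=g_{\theta^j}(X^j)/\sum_ig_{\theta^i}(X^i)$ be the normalized weights, where the $X^i$ are independent copies of $X_1$. Define
$$
a_J(b)=J\,E\,\partial_1\omega_1(b,\dots,b),\qquad q_J(b)=J\,E\,\omega_1(b,\dots,b)^2 .
$$
These functions are smooth, and $q_J>0$. By the law of large numbers for bounded variables, $a_J\to f'$ and $Jq_J\to s$ uniformly. Therefore, $U_J(\theta)=2\int_1^\theta a_J/q_J$ satisfies $U_J/(2J)\to u$ uniformly.

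Let $v,v'$ be the variances of $\mu,\mu'$. Put $w=v+2\sigma^2$ and $\mathcal R=D^3+\sigma^3$, and suppose that $b\in[1/8,39/8]$. The variables $z_j=\theta_1^j-b$ are independent and identically distributed, and are independent of the states. The projection acts only if $D+\sigma\Xi\ge1/8$, so
$$
Ez_j=O(\mathcal R),\qquad Ez_j^2=w+O(\mathcal R),\qquad E|z_j|^3=O(\mathcal R).
$$
We have $b'-b=\sum_j\omega_jz_j$ and $v'=\sum_j\omega_jz_j^2-(b'-b)^2$. Expanding the weights around $(b,\dots,b)$ gives, up to errors $O(\mathcal R)$,
$$
E(b'-b)=a_J(b)w,\qquad E(b'-b)^2=q_J(b)w,\qquad Ev'=(1-q_J(b))w. \tag{7.1}
$$

Let $\psi$ be smooth, with $\psi'$ supported in $[1/4,9/2]$. Put
$$
\chi=\tfrac12\psi''+\frac{a_J}{q_J}\psi'=\tfrac12e^{-U_J}(e^{U_J}\psi')',\qquad H(\mu)=\psi(b)+\chi(b)v .
$$
By (7.1) and Taylor's formula,
$$
EH(\mu')-H(\mu)=\chi(b)q_J(b)w+\chi(b)\big((1-q_J(b))w-v\big)+O(\mathcal R)=2\sigma^2\chi(b)+O(\mathcal R).
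$$
This also holds for $b\notin[1/8,39/8]$, because then $\chi(b)=0$ and $H(\mu')=H(\mu)$ unless $|b'-b|\ge1/8$. Summing over the passes and using (6.2), we get
$$
\sum_{m=1}^M\sigma_m^2E\chi(b_{m-1})=O\Big(1+\sum_{m=1}^M\sigma_m^3\Big)=o\Big(\sum_{m=1}^M\sigma_m^2\Big). \tag{7.2}
$$

*Choice of the test function.* Let $f_1,f_2:\Theta\to[0,1]$ be smooth. Take $f_1$ equal to one on $[1/2,3/2]$ and supported in $[1/4,7/4]$, and take $f_2$ non-zero and supported in $I$. Put
$$
\gamma_J=\frac{\int f_1e^{U_J}}{\int f_2e^{U_J}},\qquad \chi=f_1-\gamma_Jf_2,\qquad \psi'(\theta)=2e^{-U_J(\theta)}\int_0^\theta\chi e^{U_J}.
$$
Then $\psi'$ is supported in $[1/4,9/2]$, and $\chi$ and $\psi$ are related as above. We have $U_J\le o(J)$ on the support of $f_1$, and $U_J\ge J-o(J)$ on $I$. Thus $\gamma_J\le e^{-J/2}$ for large $J$. By (7.2), $\liminf_mE\chi(b_m)\le0$. Since $\chi\ge\mathbf 1_{[1/2,3/2]}-\gamma_J$, inequality (2.3) follows.

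The argument applies from any starting time and any, possibly random, initial measure. To construct $\{J_m\}$, start with a large $J$. Keep it fixed until a deterministic time $m$ at which $P(|b_m-1|\le1/2)\le2e^{-J/2}$, then increase it by one, and repeat. This gives $J_m\uparrow\infty$ and $\liminf_mP(|b_m-1|\le1/2)=0$. ∎
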